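\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal{M}_\Gamma}
\newcommand{\K}{\mathcal{K}_\Gamma}
\newcommand{\tM}{\widetilde{\mathcal{M}}_\Gamma}
\newcommand{\tK}{\widetilde{\mathcal{K}}_\Gamma}
\newcommand{\hM}{\widehat{\mathcal{M}}_\Gamma}
\newcommand{\hK}{\widehat{\mathcal{K}}_\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\partial_\infty\Gamma}
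\newcommand{\Eu}{E^{\mathrm{u}}}
\newcommand{\Es}{E^{\mathrm{s}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Locally homogeneous Axiom A flows: a short proof]{Locally homogeneous Axiom A flows:\\ a short proof through limits of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delarue, Monclair and Sanders showed that a torsion-free projective Anosov subgroup acts properly on an open subset of a homogeneous contact manifold, and that the Reeb flow of the quotient is Axiom A with a single basic set. We give a short proof by linear algebra. The group elements attached to long returning orbit segments, divided by the exponential of the elapsed time, converge to an explicit matrix of rank one. Proper discontinuity, the location of the non-wandering set and uniform hyperbolicity are all read off from this limit. Compactness of the non-wandering set follows by rescaling short vectors in orbits. The proof uses neither the Gromov geodesic flow nor Sambarino's theorem on the refraction flow.
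\end{abstract}

\maketitle

\section{Introduction}

The geodesic flow of a convex cocompact hyperbolic manifold is a model example of Smale's Axiom A: all recurrence takes place in one compact hyperbolic set. In higher rank, the role of convex cocompact groups is played by the Anosov subgroups of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}. For a long time the flows attached to these groups, such as Sambarino's refraction flow \cite{Sam14,Sam24}, lived only on compact metric spaces. Delarue, Monclair and Sanders \cite{DMS1} placed the refraction flow inside a real analytic Axiom A system. The purpose of this article is to give an elementary proof of their theorem.

Let $V$ be a real vector space of finite dimension $d\geq 2$, and put
\[
\bbL_1=\{(v,\alpha)\in V\times V^*\mid \alpha(v)=1\},\qquad \bbL=\bbL_1/\{\pm1\}\subset\bbP(V\times V^*).
\]
The flow $\phi^t(v,\alpha)=(e^tv,e^{-t}\alpha)$ descends to $\bbL$, where it commutes with the transitive action of $\SL(V)$. Both actions preserve a contact form and a splitting $T\bbL=\Eu\oplus E^0\oplus\Es$, which we recall in Section \ref{sec:flowspace}.

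\begin{introthm}[{\cite[Thm.~A]{DMS1}}]\label{thmA}
Let $\Gamma<\SL(V)$ be a non-trivial torsion-free projective Anosov subgroup.
\begin{enumerate}
\item The group $\Gamma$ acts freely and properly discontinuously on a non-empty open set $\tM\subset\bbL$ that is invariant under $\Gamma$ and $\phi^t$. Thus $\M=\Gamma\backslash\tM$ is a real analytic $(\SL(V),\bbL)$-manifold. The induced flow $\phi^t$ on $\M$ is complete and real analytic, and it is the Reeb flow of a real analytic contact form.
\item This flow is Axiom A, and its non-wandering set is a single basic hyperbolic set $\K$.
\item The induced real analytic splitting $T\M=\Eu\oplus E^0\oplus\Es$ restricts to the hyperbolic splitting over $\K$. The stable, unstable, central stable and central unstable foliations along $\K$ extend to real analytic foliations of $\M$.
\end{enumerate}
\end{introthm}

For the trivial group one takes $\tM=\bbL$, and the non-wandering set is empty. For non-cyclic $\Gamma$ our domain is exactly that of \cite{DMS1}. The applications derived there from Theorem \ref{thmA}, to mixing, zeta functions and resonances, therefore concern the same flow, and we do not revisit them. For infinite cyclic $\Gamma$ the quotient of that domain contains two closed orbits, and we delete one of them to obtain (2).

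\subsection{On the proof of Theorem \ref{thmA}: limits of matrices}

The proof in \cite[Sec.~3]{DMS1} draws on a different part of the theory for each of its three main points. Proper discontinuity is proved by modifying a divergent sequence in $\Gamma$ to separate its fixed points, decomposing vectors along eigenspaces, and using the finiteness of the set of conjugacy classes of bounded spectral radius \cite{BCLS15}. Compactness of $\K$ is imported from the cocompactness theorem for the refraction flow \cite{Sam14,BCLS15}. Hyperbolicity is imported from the definition of Anosov representations by contracting bundles over the Gromov geodesic flow \cite{Lab06,GW12}.

We use none of these results. All we need from the Anosov property is the qualitative behaviour of divergent sequences on projective space (Proposition \ref{prop:anosov}), which is also an input of \cite{DMS1}. No growth rate for eigenvalues or singular values enters.

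The starting point is that $\phi^t$ is the action of the scalar matrix $e^t$. An orbit segment of length $t$ in $\M$, with chosen lifts $(v,\alpha)$ and $(w,\beta)$ of its initial and final points, is therefore described by one matrix $g=\pm e^{-t}\gamma$, with $\gamma\in\Gamma$, that sends $(w,\beta)$ to $(v,\alpha)$. Lemma \ref{lem:return} shows that if the lifts stay in a compact part of the domain, $t\geq0$ and $\gamma\to\infty$, then
\[
g-v\otimes\beta\longrightarrow 0.
\]
This has three consequences.
\begin{itemize}
\item For $t=0$ it is impossible, because then $|\det g|=1$. This is proper discontinuity.
\item Rescaled elements of $\Gamma$ can only converge to $v\otimes\beta$ if $v$ and $\beta$ represent limit points. This locates the non-wandering set.
\item The matrix $g$ is small on $\ker\beta$, and its transpose is small on the annihilator of $v$. This is hyperbolicity.
\end{itemize}
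Compactness needs one more short argument. If it failed, rescaling nearly shortest vectors in $\Gamma$-orbits would give a pair $(v,\alpha)$ over the limit set, with $\alpha(v)=0$, whose orbit stays away from the origin. But a geodesic ray in $\Gamma$ contracts every such pair to the origin.

\subsection{Related work}

The space $\bbL$, the domain $\tM$ and the set $\K$ are taken from \cite{DMS1}, whose authors treat general Anosov subgroups in \cite{DMS2}. The closest later works are the following two. Guedes Bonthonneau, Lefeuvre and Weich \cite[Sec.~7]{GLW26} construct analogous domains for divergent subgroups of semisimple groups, and prove a higher rank form of Axiom A in the Anosov case. Wang, Yao and Zhang \cite{WYZ26} study the spacelike geodesic flow of paracomplex hyperbolic space, which they relate to the flow of Theorem \ref{thmA} for the image of $\Gamma$ in the adjoint representation. They prove properness for transverse groups, cocompactness for Anosov groups and uniform hyperbolicity for relatively Anosov groups. Their tools include convergence dynamics, singular value estimates, horofunctions and a metric built from a thick-thin decomposition. These works are more general than ours, and they already show that properness statements of this kind need only qualitative hypotheses. Our contribution is the reduction of all of Theorem \ref{thmA} to Lemmas \ref{lem:return} and \ref{lem:null}.

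The underlying devices are classical. Limits of normalized matrices are Furstenberg's quasi-projective transformations, see \cite{GM89}. The link between conical limit points and cocompactness goes back to Beardon--Maskit \cite{BM74}; for higher rank see Kapovich--Leeb--Porti \cite{KLP17,KLP18}. Lemma \ref{lem:transitive} is a linear form of standard facts about pairs of boundary points \cite[Sec.~8.2]{Gro87}, and uses the usual way of producing proximal matrices.

\subsection{Roadmap}

Section \ref{sec:background} states the definitions and the quoted facts. Section \ref{sec:proof} contains the proof of Theorem \ref{thmA}.

\section{Preliminaries and Background}\label{sec:background}

\subsection*{Notation}

We fix a Euclidean norm on $V$. It induces Euclidean norms on $V^*$ and $V\times V^*$, and the operator norm on $\mathrm{End}(V)$. We write $\alpha g$ for $\alpha\circ g$, and let $\GL(V)$ act linearly on $V\times V^*$ by
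\[
g\cdot(v,\alpha)=(gv,\alpha g^{-1}).
\]
Points of $\bbP(V)$ and $\bbP(V^*)$ are lines in $V$ and $V^*$, and $[v]\pitchfork[\alpha]$ means $\alpha(v)\neq0$. The endomorphism $u\mapsto\beta(u)v$ is denoted by $v\otimes\beta$. If $\ell\subset V$ and $\ell^*\subset V^*$ are lines and $0\neq A\in\ell\otimes\ell^*$, then for non-zero $v$ and $\alpha$,
\begin{equation}\label{eq:rankone}
Av\neq0\iff[v]\pitchfork\ell^*,\qquad \alpha A\neq0\iff\ell\pitchfork[\alpha].
\end{equation}

\subsection{Dynamics}

Let $\phi^t$ be a complete smooth flow on a manifold, with nowhere vanishing generator $X$. A point $p$ is \emph{non-wandering} if $\phi^{t_n}(p_n)\to p$ for some $p_n\to p$ and $t_n\to+\infty$. These points form a closed set containing the periodic points.

A compact invariant set $K$ is \emph{hyperbolic} if the tangent bundle over $K$ has a continuous invariant splitting $\Eu\oplus\R X\oplus\Es$ such that the norms of $d\phi^t|_{\Es}$ and $d\phi^{-t}|_{\Eu}$ are at most $Ce^{-ct}$ for all $t\geq0$, where $C,c>0$. By the stable manifold theorem \cite[Thm.~17.4.3]{KH95}, the local stable and unstable sets of a point of $K$ are then embedded discs tangent to $\Es$ and $\Eu$. A hyperbolic set $K$ is \emph{basic} if it has a dense orbit, its periodic points are dense in it, and it is \emph{locally maximal}, meaning that $K=\bigcap_t\phi^t(U)$ for some neighbourhood $U$ of $K$. The flow is \emph{Axiom A} \cite{Sma67} if its non-wandering set is compact, hyperbolic and equal to the closure of the set of periodic points.

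\subsection{Hyperbolic groups}

We write $\gamma_n\to\infty$ if the sequence $\gamma_n$ leaves every finite subset of $\Gamma$. The following facts are standard, see \cite{Gro87,GdH90}.

\begin{prop}\label{prop:hyp}
Let $\Gamma$ be a non-trivial torsion-free hyperbolic group with Gromov boundary $\bd$.
\begin{enumerate}
\item The space $\Gamma\cup\bd$ is compact and metrizable, and $\Gamma$ is open, discrete and dense in it. If $\gamma_n\to x\in\bd$, then $a\gamma_nb\to ax$ for all $a,b\in\Gamma$.
\item If $\Gamma$ is cyclic, then $\bd$ consists of two points, both fixed by $\Gamma$. Otherwise $\bd$ is infinite and every $\Gamma$-orbit in it is dense.
\item Every $x\in\bd$ is conical: there is a sequence $\gamma_n\to x$ such that $\gamma_n^{-1}$ and $\gamma_n^{-1}x$ converge to distinct points of $\bd$.
\end{enumerate}
\end{prop}

In (3) one takes a subsequence of the vertices of a geodesic ray from $e$ to $x$. Its translate by $\gamma_n^{-1}$ runs from $\gamma_n^{-1}$ through $e$ to $\gamma_n^{-1}x$, so the Gromov product of these two points stays bounded.

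We say that a sequence $\gamma_n$ \emph{has limits} $(x,y)\in\bd\times\bd$ if $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. We allow $x=y$. By (1), every sequence $\gamma_n\to\infty$ has a subsequence with limits.

\subsection{Anosov subgroups}

Projective Anosov subgroups have several equivalent definitions. We use the one by boundary maps, see \cite[Thm.~1.1]{KLP17}. Its equivalence with the eigenvalue condition adopted in \cite{DMS1} is due to Kassel--Potrie \cite{KP22}.

\begin{prop}\label{prop:anosov}
A projective Anosov subgroup $\Gamma<\SL(V)$ is hyperbolic and has continuous equivariant maps $\xi:\bd\to\bbP(V)$ and $\xi^*:\bd\to\bbP(V^*)$ with the following properties.
\begin{enumerate}
\item \emph{Transversality:} $\xi(x)\pitchfork\xi^*(y)$ if and only if $x\neq y$.
\item \emph{Convergence:} if $\gamma_n$ has limits $(x,y)$, then $[\gamma_nv]\to\xi(x)$ whenever $[v]\pitchfork\xi^*(y)$, and $[\alpha\gamma_n]\to\xi^*(y)$ whenever $\xi(x)\pitchfork[\alpha]$.
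\end{enumerate}
\end{prop}

The compact sets $\Lambda=\xi(\bd)$ and $\Lambda^*=\xi^*(\bd)$ are the \emph{limit sets} of $\Gamma$.

\section{From Linear Dynamics to Axiom A}\label{sec:proof}

\subsection{The flow space}\label{sec:flowspace}

The group $\GL(V)$ preserves the quadric $\bbL_1$. The scalar $e^t$ acts as $\phi^t$, and the scalar $-1$ acts as the deck transformation of $\bbL_1\to\bbL$. The subgroup $\SL(V)$ is transitive, because $v$ can be completed to a basis of prescribed volume by vectors of $\ker\alpha$.

The tangent space $T_{(v,\alpha)}\bbL_1=\{(u,\eta)\mid\alpha(u)+\eta(v)=0\}$ is the direct sum of
\[
\Eu=\{(u,0)\mid\alpha(u)=0\},\qquad E^0=\R X,\qquad \Es=\{(0,\eta)\mid\eta(v)=0\},
\]
where $X=(v,-\alpha)$ generates the flow. The bundles $\Es$, $\Eu$, $\Es\oplus E^0$ and $\Eu\oplus E^0$ are tangent to the fibres of the submersions sending $(v,\alpha)$ to $v$, $\alpha$, $[v]$ and $[\alpha]$ respectively. So they integrate to foliations.

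The one-form $\tau(u,\eta)=\alpha(u)$ has differential $d\tau((u,\eta),(u',\eta'))=\eta(u')-\eta'(u)$. This is non-degenerate on $\ker\tau=\Eu\oplus\Es$, since $V=\R v\oplus\ker\alpha$. Moreover $\tau(X)=1$, and $d\tau(X,\cdot)$ vanishes on $T\bbL_1$. Hence $\tau$ is a contact form with Reeb field $X$.

All these objects are real analytic and $\GL(V)$-invariant. They descend to $\bbL$, and to any quotient of an open subset of $\bbL$ by a subgroup of $\SL(V)$ acting freely and properly discontinuously.

\subsection{Limits of normalized matrices}

From now on $\Gamma$ is as in Theorem \ref{thmA}.

\begin{lem}\label{lem:AB}
Suppose that $\gamma_n$ has limits $(x,y)$. After passing to a subsequence, $\norm{\gamma_n}$ and $\norm{\gamma_n^{-1}}$ tend to infinity, and
\[
\frac{\gamma_n}{\norm{\gamma_n}}\to A\in\xi(x)\otimes\xi^*(y),\qquad
\frac{\gamma_n^{-1}}{\norm{\gamma_n^{-1}}}\to B\in\xi(y)\otimes\xi^*(x),
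\]
with $A$ and $B$ non-zero.
\end{lem}

\begin{proof}
Choose a subsequence along which both limits exist. They have norm one. For the dense set of vectors $v$ with $Av\neq0$ and $[v]\pitchfork\xi^*(y)$, we have $[Av]=\lim[\gamma_nv]=\xi(x)$. So $A$ has image $\xi(x)$. The same argument for linear forms gives $\alpha A\in\xi^*(y)$ for all $\alpha$. Thus $A\in\xi(x)\otimes\xi^*(y)$, and $\norm{\gamma_n}^{-d}=\det(\gamma_n/\norm{\gamma_n})\to\det A=0$. Now apply this to $\gamma_n^{-1}$, which has limits $(y,x)$.
\end{proof}

\subsection{The discontinuity domain}

\begin{definition}
Following \cite{DMS1}, we put
\[
\hM=\{(v,\alpha)\in\bbL_1\mid\text{for all }x\in\bd,\ [v]\pitchfork\xi^*(x)\text{ or }\xi(x)\pitchfork[\alpha]\},
\]
and let $\tM$ be the image of $\hM$ in $\bbL$.
\end{definition}

The set $\hM$ is invariant under $\Gamma$ and under scalar matrices. It is open, because its complement is the projection of a closed subset of $\bbL_1\times\bd$ along the compact factor. The next lemma is the main step of the proof.

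\begin{lem}\label{lem:return}
Let $g_n=c_n\gamma_n$, where $0<|c_n|\leq1$ and $\gamma_n\to\infty$ in $\Gamma$. Suppose that
\[
(w_n,\beta_n)\to(w,\beta)\ \text{ in }\bbL_1,\qquad (v_n,\alpha_n):=g_n\cdot(w_n,\beta_n)\to(v,\alpha)\in\hM.
\]
Then $g_n\to v\otimes\beta$. Moreover $[v]\in\Lambda$ and $[\beta]\in\Lambda^*$.
\end{lem}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. So we may assume that $\gamma_n$ has limits $(x,y)$, with $A$ and $B$ as in Lemma \ref{lem:AB}. By hypothesis,
\[
\gamma_n^{-1}v_n=c_nw_n,\qquad \alpha_ng_n=\beta_n.
\]
The right side of the first equation is bounded, so dividing by $\norm{\gamma_n^{-1}}$ gives $Bv=0$. By \eqref{eq:rankone}, $[v]$ is not transverse to $\xi^*(x)$. The definition of $\hM$ now forces $\xi(x)\pitchfork[\alpha]$, that is, $\alpha A\neq0$.

Taking norms in the second equation gives $\norm{g_n}\to\norm{\beta}/\norm{\alpha A}<\infty$. Along a subsequence, $g_n$ therefore converges to a multiple $P$ of $A$, which satisfies $Pw=v$ and $\alpha P=\beta$. As $P$ has rank at most one, the first identity gives $P=v\otimes\eta$ for some $\eta\in V^*$. The second gives $\eta=\beta$, since $\alpha(v)=1$. Finally, $v\otimes\beta\in\xi(x)\otimes\xi^*(y)$ shows that $[v]=\xi(x)$ and $[\beta]=\xi^*(y)$.
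\end{proof}

\begin{prop}\label{prop:proper}
The action of $\Gamma$ on $\tM$ is properly discontinuous and free.
\end{prop}

\begin{proof}
Suppose it is not properly discontinuous. Then there are matrices $g_n=\pm\gamma_n$ with $\gamma_n\to\infty$, and points $z_n$ such that $z_n$ and $g_n\cdot z_n$ both converge in $\hM$. By Lemma \ref{lem:return}, $g_n$ converges to a matrix of rank one, which contradicts $|\det g_n|=1$. In particular point stabilizers are finite, and they are trivial because $\Gamma$ is torsion-free.
\end{proof}

We obtain a manifold $\M=\Gamma\backslash\tM$ and a covering $\pi:\hM\to\M$ with group $\{\pm\gamma\mid\gamma\in\Gamma\}$. On $\hM$ we have
\begin{equation}\label{eq:lift}
\pi\circ g=\phi^{-t}\circ\pi\qquad\text{for }g=\pm e^{-t}\gamma,\quad \gamma\in\Gamma.
\end{equation}

\subsection{The basic set and its compactness}

Consider the closed cone
\[
\cC=\bigcup_{x,y\in\bd}\xi(x)\times\xi^*(y)\subset V\times V^*
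\]
and its closed subset
\[
\hK=\cC\cap\bbL_1=\{(v,\alpha)\in\bbL_1\mid[v]\in\Lambda,\ [\alpha]\in\Lambda^*\}.
\]
Both are invariant under $\Gamma$ and under scalar matrices. By transversality, $\xi(x)\times\xi^*(y)$ meets $\bbL_1$ exactly when $x\neq y$. In particular $\hK$ is non-empty. Transversality also gives $\hK\subset\hM$, since any boundary point differs from $x$ or from $y$. Let $\tK$ be the image of $\hK$ in $\bbL$, and put $\K=\pi(\hK)$.

For $z\in V\times V^*$, let $m(z)=\inf_{\gamma\in\Gamma}\norm{\gamma\cdot z}$.

\begin{lem}\label{lem:null}
If $(v,\alpha)\in\cC$ and $\alpha(v)=0$, then $m(v,\alpha)=0$.
\end{lem}

\begin{proof}
There is a single point $x$ with $(v,\alpha)\in\xi(x)\times\xi^*(x)$. This is clear if $v$ or $\alpha$ is zero, and follows from transversality otherwise. By Proposition \ref{prop:hyp}(3), there is a sequence $\gamma_n$ with limits $(x,y)$ such that $\gamma_n^{-1}x\to x'\neq y$. Let $A$ and $B$ be as in Lemma \ref{lem:AB}.

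The vector $\gamma_n^{-1}v$ and the form $\alpha\gamma_n$ lie on the lines $\xi(\gamma_n^{-1}x)$ and $\xi^*(\gamma_n^{-1}x)$, which converge to $\xi(x')$ and $\xi^*(x')$. Since $x'\neq y$, \eqref{eq:rankone} shows that $u\mapsto Au$ is injective on $\xi(x')$ and that $\eta\mapsto\eta B$ is injective on $\xi^*(x')$. So there is $\varepsilon>0$ such that, for large $n$,
\begin{align*}
\norm{v}&=\norm{\gamma_n(\gamma_n^{-1}v)}\geq\varepsilon\,\norm{\gamma_n}\,\norm{\gamma_n^{-1}v},\\
\norm{\alpha}&=\norm{(\alpha\gamma_n)\gamma_n^{-1}}\geq\varepsilon\,\norm{\gamma_n^{-1}}\,\norm{\alpha\gamma_n}.
\end{align*}
Hence $\gamma_n^{-1}\cdot(v,\alpha)=(\gamma_n^{-1}v,\alpha\gamma_n)\to0$.
\end{proof}

\begin{prop}\label{prop:compact}
The set $\K$ is compact.
\end{prop}

\begin{proof}
It suffices to show that $m$ is bounded on $\hK$, for then $\K$ is the image of the intersection of $\hK$ with a closed ball. Suppose that $z_n\in\hK$ and $m(z_n)\to\infty$. Moving $z_n$ within its $\Gamma$-orbit, we arrange that $\norm{z_n}\leq2m(z_n)$. A subsequence of the unit vectors $z_n/\norm{z_n}$ of $V\times V^*$ converges to some $z=(v,\alpha)\in\cC$. Then $\alpha(v)=\lim\norm{z_n}^{-2}=0$, while
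\[
\norm{\gamma\cdot z}=\lim\frac{\norm{\gamma\cdot z_n}}{\norm{z_n}}\geq\frac12\qquad\text{for all }\gamma\in\Gamma.
\]
This contradicts Lemma \ref{lem:null}.
\end{proof}

\subsection{Recurrence in the quotient}

We first restate Lemma \ref{lem:return} for orbit segments in $\M$.

\begin{lem}\label{lem:segments}
Suppose that $p_n\to\pi(v,\alpha)$ and $\phi^{t_n}(p_n)\to\pi(w,\beta)$ in $\M$, with $t_n\to+\infty$. Choose lifts $(v_n,\alpha_n)\to(v,\alpha)$ of $p_n$ and $(w_n,\beta_n)\to(w,\beta)$ of $\phi^{t_n}(p_n)$. Then there are matrices $g_n=\pm e^{-t_n}\gamma_n$, with $\gamma_n\in\Gamma$, such that
\[
g_n\cdot(w_n,\beta_n)=(v_n,\alpha_n),\qquad g_n\to v\otimes\beta.
\]
Moreover $[v]\in\Lambda$ and $[\beta]\in\Lambda^*$.
\end{lem}

\begin{proof}
The points $\phi^{t_n}(v_n,\alpha_n)$ and $(w_n,\beta_n)$ lie in the same fibre of $\pi$, which provides $g_n$. Since $\norm{\gamma_nw_n}=e^{t_n}\norm{v_n}\to\infty$, we have $\gamma_n\to\infty$, and Lemma \ref{lem:return} applies.
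\end{proof}

\begin{lem}\label{lem:NW}
The set $\K$ contains every non-wandering point and every relatively compact orbit. In particular it is locally maximal.
\end{lem}

\begin{proof}
Let $p=\pi(v,\alpha)$. If $p$ is non-wandering, Lemma \ref{lem:segments} with $(w,\beta)=(v,\alpha)$ gives $p\in\K$. If the orbit of $p$ is relatively compact, choose $t_n\to+\infty$ such that $\phi^{t_n}(p)$ and $\phi^{-t_n}(p)$ converge. Lemma \ref{lem:segments} with $p_n=p$ gives $[v]\in\Lambda$, and with $p_n=\phi^{-t_n}(p)$ it gives $[\alpha]\in\Lambda^*$. So again $p\in\K$. It follows that $\bigcap_t\phi^t(U)=\K$ for every relatively compact neighbourhood $U$ of the compact set $\K$.
\end{proof}

Conversely, matrices close to $v\otimes\beta$ produce orbit segments.

\begin{lem}\label{lem:transitive}
If $\Gamma$ is not cyclic, then $\K$ contains a dense orbit, and each of its points is a limit of periodic points.
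\end{lem}

\begin{proof}
The pairs $(x,y)$ that occur as limits of sequences in $\Gamma$ form a closed non-empty subset of $\bd\times\bd$. Replacing $\gamma_n$ by $a\gamma_nb^{-1}$ shows that this subset is invariant under $\Gamma\times\Gamma$. By Proposition \ref{prop:hyp}(2) it is all of $\bd\times\bd$. Given $(v,\alpha),(w,\beta)\in\hK$, Lemma \ref{lem:AB} therefore provides matrices
\[
g_n=\pm e^{-t_n}\gamma_n\to v\otimes\beta,\qquad \gamma_n\in\Gamma,\quad t_n\to+\infty.
\]
These properties persist if we multiply $g_n$ by scalars tending to $1$.

Since $\alpha(g_nw)\to1$, we may rescale so that $\alpha(g_nw)=1$ for large $n$. The points $z_n=(g_nw,\alpha)$ and $z_n'=(w,\alpha g_n)$ then lie in $\hK$ and converge to $(v,\alpha)$ and $(w,\beta)$. They satisfy $z_n=g_n\cdot z_n'$, so $\phi^{t_n}(\pi(z_n))=\pi(z_n')$ by \eqref{eq:lift}. Thus any two non-empty open subsets of $\K$ are joined by an orbit, and Baire's theorem yields a dense orbit.

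Now take $(w,\beta)=(v,\alpha)$. The projection $v\otimes\alpha$ has the simple eigenvalue $1$, with eigenvector $v$ and eigenform $\alpha$. Simple real eigenvalues persist under perturbation and vary continuously, as do their eigenvectors and eigenforms. After rescaling $g_n$, we therefore find $(v_n,\alpha_n)\to(v,\alpha)$ in $\bbL_1$ with $g_nv_n=v_n$ and $\alpha_ng_n=\alpha_n$. For large $n$ this fixed point of $g_n$ lies in the open set $\hM$, and its image under $\pi$ is periodic by \eqref{eq:lift}.
\end{proof}

\subsection{Hyperbolicity of the basic set}

\begin{prop}\label{prop:hyperbolic}
The set $\K$ is hyperbolic, with stable bundle $\Es$ and unstable bundle $\Eu$.
\end{prop}

\begin{proof}
Fix any Riemannian metric on $\M$, and for $t\geq0$ put
\[
\rho(t)=\max_{p\in\K}\ \max\Bigl\{\bigl\lVert d\phi^t|_{\Es_p}\bigr\rVert,\ \bigl\lVert d\phi^{-t}|_{\Eu_{\phi^t(p)}}\bigr\rVert\Bigr\}.
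\]
This function is locally bounded and satisfies $\rho(s+t)\leq\rho(s)\rho(t)$. So it decays exponentially as soon as $\rho(T)<1$ for one $T>0$.

Take $t_n\to+\infty$, and let $p_n$ attain the maximum for $t_n$. Since $\K$ is compact, we may assume that $p_n$ and $\phi^{t_n}(p_n)$ converge. In the notation of Lemma \ref{lem:segments},
\[
R_n:=g_n-v_n\otimes\beta_n\to0.
\]
By \eqref{eq:lift}, $g_n$ lifts $\phi^{-t_n}$ and $g_n^{-1}$ lifts $\phi^{t_n}$. These maps are linear on $V\times V^*$, so they equal their differentials. For $(u,0)\in\Eu_{(w_n,\beta_n)}$ and $(0,\eta)\in\Es_{(v_n,\alpha_n)}$ we have $\beta_n(u)=0$ and $\eta(v_n)=0$. Hence
\[
g_n\cdot(u,0)=(R_nu,0),\qquad g_n^{-1}\cdot(0,\eta)=(0,\eta g_n)=(0,\eta R_n).
\]
The base points $(v_n,\alpha_n)$ and $(w_n,\beta_n)$ remain in a compact subset of $\hM$, over which the lifted metric is comparable to the Euclidean norm. Therefore $\rho(t_n)\leq C\norm{R_n}\to0$ for some constant $C$.
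\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The set $\tM$ is open and invariant, and it is non-empty because it contains $\tK$. So (1) follows from Proposition \ref{prop:proper} and Section \ref{sec:flowspace}.

For (2), suppose first that $\Gamma$ is not cyclic. Let $\mathcal P$ be the set of periodic points and $\mathcal{NW}$ the non-wandering set. Lemmas \ref{lem:transitive} and \ref{lem:NW} give
\[
\K\subset\overline{\mathcal P}\subset\mathcal{NW}\subset\K,
\]
so these sets are equal. By the same lemmas, $\K$ has a dense orbit and is locally maximal. It is compact and hyperbolic by Propositions \ref{prop:compact} and \ref{prop:hyperbolic}. This proves (2).

If $\Gamma$ is cyclic, then $\tK$ consists of two flow lines, one for each ordering of the two points of $\bd$. Each is closed in $\bbL$ and preserved by $\Gamma$, which acts freely on it. So $\K$ is the union of two distinct closed orbits. In this case we delete one of the two lines from $\tM$, and its image from $\K$. Statement (1) is unaffected. By Lemma \ref{lem:NW} and Proposition \ref{prop:hyperbolic}, the remaining closed orbit is the whole non-wandering set, and it is locally maximal and hyperbolic. So (2) holds.

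The first assertion of (3) is Proposition \ref{prop:hyperbolic}. Section \ref{sec:flowspace} provides four flow-invariant real analytic foliations of $\M$, and it remains to identify them with the dynamical ones along $\K$. Choose $T$ and $\theta$ with $\rho(T)<\theta<1$. By continuity, $\norm{d\phi^T|_{\Es}}\leq\theta$ on a neighbourhood of $\K$. Hence a small disc around $p\in\K$ in the leaf tangent to $\Es$ is contracted exponentially by the flow. It thus lies in the local stable manifold of $p$, which has the same dimension, so the two agree near $p$. Reversing time gives the unstable case, and saturating by the flow gives the two central cases.
\end{proof}

\begin{rem}
For distinct $x,y\in\bd$ and $s\in\R$, let $F(x,y,s)$ be the point $\pm(v,\alpha)$ of $\tK$ with $v\in\xi(x)$, $\alpha\in\xi^*(y)$ and $\norm{v}=e^s$. The map $F$ is a homeomorphism onto $\tK$. It turns $\phi^t$ into translation in $s$, and the action of $\gamma\in\Gamma$ into
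\[
(x,y,s)\mapsto\Bigl(\gamma x,\ \gamma y,\ s+\log\frac{\norm{\gamma v}}{\norm{v}}\Bigr).
\]
This is the action that defines the refraction flow, and $F$ induces the conjugacy of \cite[Thm.~B]{DMS1}. Its properness and cocompactness, due to \cite{Sam14,BCLS15}, are thus consequences of Propositions \ref{prop:proper} and \ref{prop:compact} in the torsion-free case.
\end{rem}

\end{document}
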